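\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\w}{\wedge}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent=0pt
{\large\bf A short proof of the Liouville--Arnold--Nekhoroshev theorem
for non-compact invariant manifolds}
\bigskip

{\bf Abstract.}

Generalized action-angle coordinates near a non-compact invariant manifold
are obtained from an arbitrary transversal by one explicit substitution.
The same argument covers completely and partially integrable Hamiltonian
systems.
\medskip

PACS numbers: 45.20.Jj, 02.30.Ik
}

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom and $k$ independent
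integrals of motion in involution is called completely integrable if $k=n$,
and partially integrable if $k<n$. Action-angle coordinates near its compact
invariant manifolds are supplied by the Liouville--Arnold theorem \cite{arn}
in the first case and, under a further condition, by the Nekhoroshev theorem
\cite{gaeta,nekh} in the second. Fiorani, Giachetta and Sardanashvily
\cite{fgs} extended both results to non-compact invariant manifolds. They
assume that the flows of the integrals are complete and that the nearby
invariant manifolds form a fibred manifold with mutually diffeomorphic
fibres. This note gives a short proof of their two theorems
(Theorems \ref{t1} and \ref{t3} below).

Earlier proofs follow one of two routes. The first builds a group action on a
neighbourhood of the invariant manifold, and then normalizes the symplectic
form. In \cite{fgs}, and later in \cite{gms,sard}, this takes a principal
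bundle, the K\"unneth formula and an analysis of the coefficients of a
Liouville form. The short proof of Zung \cite{zung}, written for compact
invariant manifolds, takes a conservation property of the torus action, which
is proved by averaging. The second route, for $k=n$, normalizes the form
locally and then carries the result along the flows. It starts from a
Lagrangian transversal \cite{evans,vin} or from a canonical chart containing
the integrals \cite{hz}. The work closest to this note is the non-compact
theorem of Vinogradov and Kupershmidt \cite[Theorem 6.1]{vin}, together with
the simplification of its proof suggested in \cite[Section 2]{fs}.

The proof below needs neither preparation. No torus action is constructed
beforehand, and the transversal is arbitrary. A single identity,
formula (\ref{key}), is used twice. Restricted to a period, it gives the action
variables (part (B) in the proof of Theorem \ref{t1}). After one substitution,
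it becomes the normal form (part (D)). Since the transversal does not have to
be Lagrangian, the case $k<n$ requires no further computation. Apart from
elementary facts on Hamiltonian flows, the tools are the inverse function
theorem, the Poincar\'e lemma on a cube, and the fact that a discrete subgroup
of $\R^k$ is generated by linearly independent vectors.

The economy lies in this arrangement, while the underlying ideas are
classical. The periods are continued as in \cite{fgs,hz}. Their interpretation
as closed one-forms, and the effect of a shift along the flows on the
symplectic form, are taken from Duistermaat \cite{duis} and from Dazord and
Delzant \cite{daz}. Part (C) adapts a compactness argument familiar from the
case of tori. It shows that the continued periods generate the whole isotropy
group, a point which is asserted in \cite{fgs} but not argued there.

\section{Completely integrable systems}

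All manifolds are smooth and Hausdorff, repeated indices are summed, and
$T^m=\R^m/\Z^m$. Consider functions $F_1,\ldots,F_n$ in involution on a
symplectic manifold $(Z,\Om)$ of dimension $2n$. Their Hamiltonian vector
fields $\vt_\la$ are defined by $\vt_\la\rfloor\Om=-dF_\la$. These fields
commute, and their flows preserve $\Om$ and every $F_\mu$.

A regular invariant manifold $M$ is a level set of $\pi=(F_1,\ldots,F_n)$ on
which the $dF_\la$ are independent. It has an open neighbourhood $U$ on which
\begin{equation}\label{fib}
\pi:U\to N=\pi(U)\subset\R^n
\end{equation}
is a submersion, and $M$ is one of the fibres of (\ref{fib}).

\begin{theo}\label{t1}
Let $M$ be connected. Suppose that (i) all fibres of (\ref{fib}) are
diffeomorphic to one another, and (ii) the fields $\vt_\la$ are complete on
$U$. Then, over some open cube $N'\subset N$ containing $\pi(M)$, the fibred
manifold (\ref{fib}) is a trivial bundle
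\[
U'=N'\times(\R^{n-m}\times T^m).
\]
It has coordinates $(I_\la;x^a;\phi^i)$ in which the $F_\la$ are functions of
the $I_\mu$ alone and
\begin{equation}\label{can}
\Om=dI_a\w dx^a+dI_i\w d\phi^i .
\end{equation}
\end{theo}

\begin{proof}
The flows of the $\vt_\la$ define an action $s\mapsto g(s)$ of $\R^n$ on $U$.
Its orbits are open in the fibres, and the fibres are connected by (i), so the
orbits are the fibres. Let $S$ be the image of any local section of
(\ref{fib}) through a point $o\in M$. Then the following holds with $k=n$.

\begin{itemize}
\item[$(*)$] The fields $\vt_1,\ldots,\vt_k$ are independent and complete on
$U$, and the orbits of their action $g$ are mutually diffeomorphic. The
submanifold $S\ni o$ has dimension $2n-k$, is transversal to the orbits, and
meets no orbit twice.
\end{itemize}

Parts (A) -- (D) use only $(*)$, so we write them for any number $k\le n$ of
functions in involution. The $dF_\la$ are independent and vanish along the
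orbits, hence they remain independent on $S$. Complete the $F_\la$ to
coordinates $(F_\la,z^A)$ on $S$ near $o$; for $k=n$ there are no $z^A$. We
take $S$ to be a coordinate cube centred at $o$, and shrink it when necessary.

\medskip
(A) The map
\[
\Phi:S\times\R^k\to U,\qquad \Phi(r,s)=g(s)r,
\]
is a local diffeomorphism. This holds at $s=0$ by transversality, and
elsewhere because $\Phi(r,s+s')=g(s)\Phi(r,s')$. By the Poincar\'e lemma,
$\Om|_S=d\theta$ for a one-form $\theta=E^\la dF_\la+\Xi_Adz^A$ on $S$. Then
\begin{equation}\label{key}
\Phi^*\Om=d(\theta-s^\la dF_\la).
\end{equation}
Indeed, both sides restrict to $d\theta$ on each slice $s=\mathrm{const}$,
since $g(s)$ preserves $\Om$. Both have contraction $-dF_\la$ with
$\partial/\partial s^\la$, since $\Phi$ sends this field to $\vt_\la$ and
$F_\la(\Phi(r,s))=F_\la(r)$.

\medskip
(B) For $r\in S$, the group of periods $K_r=\{s:g(s)r=r\}$ is discrete by (A).
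It is the fundamental group of the orbit $\R^k/K_r$, so all the $K_r$ have the
same rank $m$. Choose a basis $v_i(o)$ of $K_o$.

The local inverse of $\Phi$ which sends $o$ to $(o,v_i(o))$ sends a nearby
point $r\in S$ to some point $(r',v_i(r))$. Here $r'=r$, because $r$ and $r'$
lie in $S$ and on one orbit. We thus have smooth maps $v_i:S\to\R^k$ with
$\Phi(r,v_i(r))=r$. Pulling (\ref{key}) back by $r\mapsto(r,v_i(r))$ gives
\[
d\theta=d(\theta-v_i^\la dF_\la),
\]
so the forms $v_i^\la dF_\la$ are closed.

Complete the $v_i(o)$ to a basis of $\R^k$ by $k-m$ constant vectors $v_a$, and
let $\mu$ run over both kinds of index, $a$ and $i$. All the forms
$v_\mu^\la dF_\la$ are closed, so there are functions $I_\mu$ on $S$ with
\begin{equation}\label{act}
dI_\mu=v_\mu^\la\,dF_\la .
\end{equation}
By (\ref{act}), the $I_\mu$ do not depend on the $z^A$, and the Jacobian matrix
$\partial I_\mu/\partial F_\la=v_\mu^\la$ is invertible at $o$. After shrinking
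$S$, the $v_\mu(r)$ are a basis of $\R^k$ for every $r$, and $F\mapsto I$ is a
diffeomorphism onto its image.

\medskip
(C) For $r$ near $o$, the $v_i(r)$ generate $K_r$. To see this, note that $K_r$
spans a subspace of dimension $m$, so every period of $r$ is a real combination
of the $v_i(r)$. If the claim were false, subtracting integer combinations
would give points $r_j\to o$ with non-zero periods
\[
s_j=c_j^i\,v_i(r_j),\qquad |c_j^i|\le 1/2 .
\]
Along a subsequence, $c_j^i\to c^i$. By continuity, $c^iv_i(o)\in K_o$, so the
$c^i$ are integers and therefore vanish. Then $(r_j,s_j)$ and $(r_j,0)$ are
distinct points which tend to $(o,0)$ and have the same image under $\Phi$.
This contradicts (A). Shrink $S$ so that the claim holds on all of it.

\medskip
(D) Substitute $s=E(r)+y^\mu v_\mu(r)$, where $E=(E^\la)$ comes from $\theta$;
that is, put
\begin{equation}\label{chart}
\Psi(r,y)=g\bigl(E(r)+y^\mu v_\mu(r)\bigr)\,r .
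\end{equation}
The substitution is a diffeomorphism of $S\times\R^k$. Hence $\Psi$ is a local
diffeomorphism onto the union $U'$ of the orbits which meet $S$, and $U'$ is an
open neighbourhood of the orbit $M$ of $o$. By $(*)$ and (C),
$\Psi(r,y)=\Psi(r',y')$ exactly when $r=r'$, $y^a=y'^a$ and $y^i-y'^i\in\Z$. So
$\Psi$ induces a diffeomorphism
\begin{equation}\label{triv}
S\times(\R^{k-m}\times T^m)\to U'
\end{equation}
which maps the cylinder over $r$ onto the orbit of $r$. Write $x^a=y^a$ and
$\phi^i=y^i \bmod 1$. In the coordinates $(I_\la;z^A;x^a;\phi^i)$ on $U'$, the
$F_\la$ depend only on the $I_\mu$, by (B). By (\ref{act}), the substitution
turns $\theta-s^\la dF_\la$ into $\Xi_Adz^A-y^\mu dI_\mu$. Therefore
(\ref{key}) becomes
\begin{equation}\label{nf}
\Om=dI_a\w dx^a+dI_i\w d\phi^i+d\Xi_A\w dz^A .
\end{equation}

For $k=n$ the last term is absent, and $\pi$ identifies $S$ with a cube $N'$.
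This proves the theorem.
\end{proof}

If the $v_a$ are chosen among the standard basis vectors of $\R^k$, then the
$I_a$ can be taken to be $k-m$ of the original integrals. The remaining actions
$I_i$ generate flows of period one. Note also that parts (A) -- (D) use the
diffeomorphisms between the orbits only through the inequality
$\mathop{\rm rank}K_r\le\mathop{\rm rank}K_o$.

\section{Partially integrable systems}

Now let $F_1,\ldots,F_k$, $k<n$, be functions in involution on $(Z,\Om)$. On
the open set where their differentials are independent, the fields $\vt_\la$
span a $k$-dimensional foliation $\cF$. An open set is saturated if it is a
union of leaves. If the $\vt_\la$ are complete on such a set, its leaves are
the orbits of the action $g$ of $\R^k$.

\begin{prop}\label{p2}
Let $U$ be an open saturated neighbourhood of a leaf $M$, with complete fields
$\vt_\la$ and mutually diffeomorphic leaves. Suppose that some transversal of
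dimension $2n-k$ through a point of $M$ meets no leaf twice. Then $M$ has an
open saturated neighbourhood which is a trivial principal bundle (\ref{triv})
with structure group $\R^{k-m}\times T^m$. On it, the $F_\la$ depend only on
the $I_\mu$, and $\Om$ has the form (\ref{nf}) with $\Xi_A=\Xi_A(I,z)$.
\end{prop}

\begin{proof}
The hypotheses are those of $(*)$, so parts (A) -- (D) apply as written. The
structure group acts by translations of $(x^a,\phi^i)$.
\end{proof}

If the leaves are the fibres of a fibred manifold, any local section through a
point of $M$ is such a transversal. In \cite{fgs}, the assumption is that $\cF$
has a total transversal $S$ (one meeting every leaf) whose holonomy pseudogroup
is trivial, i.e., consists of identity maps. If two points of $S$ lie on one
leaf, the holonomy along a path between them in that leaf takes one to the
other, so they coincide. Hence a small piece of $S$ around its point on $M$
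satisfies the hypothesis of Proposition \ref{p2}. Expanding $d\Xi_A$ in
(\ref{nf}), we find
\begin{equation}\label{part}
\Om=dI_a\w dx^a+dI_i\w d\phi^i+\Om_{AB}(I,z)\,dz^A\w dz^B
+\Om_A^\la(I,z)\,dI_\la\w dz^A,
\end{equation}
where $\Om_{AB}=\partial\Xi_B/\partial z^A$ and
$\Om_A^\la=\partial\Xi_A/\partial I_\la$. This establishes the second theorem
of \cite{fgs}.

\begin{theo}\label{t3}
Let $M$ be a leaf of $\cF$ in a regular connected level surface of a partially
integrable system $\{F_\la\}$. Suppose that, on some open saturated
neighbourhood $U$ of $M$, (i) $\cF$ has a total transversal with trivial
holonomy pseudogroup, (ii) all leaves are diffeomorphic to one another, and
(iii) the fields $\vt_\la$ are complete. Then a smaller open saturated
neighbourhood of $M$ is a trivial bundle with fibre $\R^{k-m}\times T^m$ over a
domain in $\R^{2n-k}$. It has coordinates $(I_\la;z^A;x^a;\phi^i)$ in which the
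$F_\la$ are functions of the $I_\mu$ alone and $\Om$ is given by (\ref{part}).
\end{theo}

The sharper Darboux form found later in \cite{gms} corresponds to a particular
choice of $z^A$ and $\theta$. For this refinement only, we use the
Carath\'eodory--Jacobi--Lie theorem \cite{lm}: independent functions $F_\la$ in
involution extend, near any point, to coordinates
$(F_\la,t^\la,p_\alpha,q^\alpha)$ with
$\Om=dF_\la\w dt^\la+dp_\alpha\w dq^\alpha$. In such a chart at $o$ we have
$\vt_\la=\partial/\partial t^\la$, so $(F,p,q)$ are coordinates on $S$ near
$o$. Take $z=(p,q)$ and $\theta=(p_\alpha dq^\alpha-t^\la dF_\la)|_S$. Then
(\ref{nf}) reads
\[
\Om=dI_a\w dx^a+dI_i\w d\phi^i+dp_\alpha\w dq^\alpha .
\]

\end{document}
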